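\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\rd}{\partial}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calO}{\mathcal{O}}

\begin{document}

\title{Non-abelian universal Whitham hierarchy,\\
matrix dispersionless Hirota equations and\\
clustered multi-component KP hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Takasaki and Takebe identified the universal Whitham hierarchy of genus zero with a dispersionless limit of the multi-component KP hierarchy in which each marked point comes from a single component. This paper determines the limit in which each marked point comes from a cluster of components. The cluster averages of the times and charges are slow variables, and the deviations from the averages are left unscaled. We prove that such a limit exists if and only if all clusters have the same size $d$, and that it is the universal Whitham hierarchy coupled to a $\mathrm{GL}(d)$ gauge field. The coupled system is equivalent to a scalar and a matrix family of dispersionless Hirota equations, which are the first two orders of a matrix differential Fay identity. Conversely, every formal solution of the coupled system is the limit of a $\tau$-function defined to all orders in $\hbar$, and all such $\tau$-functions are parametrized by free Cauchy data.
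\end{abstract}

\section{Introduction}

A dispersionless limit replaces the operators of a Lax representation by their symbols, and commutators by Poisson brackets. For matrix operators this recipe breaks down, since matrix symbols do not commute. Takasaki and Takebe \cite{TT07} avoided the obstacle for the multi-component KP hierarchy by working with the $\tau$-function. Taking all times and charges of order $\hbar^{-1}$ and $\log\tau\sim\hbar^{-2}F$, they showed that $F$ obeys dispersionless Hirota equations which are equivalent to Krichever's universal Whitham hierarchy of genus zero \cite{Kr94}. Distinct components become distinct marked points of a Riemann sphere, and no matrix structure survives.

The related work that we know of falls into four groups.
\begin{itemize}
\item[1.] This limit has been extended to the multi-component Toda hierarchy \cite{MM}, reformulated \cite{Za24}, connected with Hurwitz--Frobenius manifolds \cite{Ba25}, and carried over to hierarchies of Pfaff type. Savchenko and Zabrodin \cite{SZ26} give a recent systematic account. The limit is described by one scalar function $F$.
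\item[2.] Formal $\hbar$-dependent solutions have been constructed for the KP and Toda hierarchies by Takasaki and Takebe \cite{TT09,TT11}, and for the KP hierarchy from Cauchy data by Natanzon and Zabrodin \cite{NZ}.
\item[3.] Dimakis and M\"uller-Hoissen \cite{DM07} distinguished two scalings of the matrix potential KP equation. A potential of order $\hbar^{-1}$ requires an algebra that is commutative in the limit, and leads to dispersionless KP. A non-commutative potential of order $1$ leads to a chiral model in flat space.
\item[4.] Gauge fields can be coupled to dispersionless systems without reference to any limit \cite{Ca14}. Bogdanov \cite{Bo19,Bo20} constructed such matrix extensions for hierarchies of KP and Toda type, and related them to the Bogomolny equations on Einstein--Weyl backgrounds.
\end{itemize}

Our aim is to extend the theorem of \cite{TT07} to a limit that keeps the matrix structure. We divide the components into $N+1$ clusters and scale only the cluster averages of the times and charges. Such a limit forces all clusters to have a common size $d$ (Theorem \ref{thm:size}). It is governed by the universal Whitham hierarchy together with a $\mathrm{GL}(d)$ gauge field (Theorem \ref{thm:limit}). Every formal solution of this coupled system occurs, and we describe all $\tau$-functions lying over it (Theorems \ref{thm:lift} and \ref{thm:onto}).

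The limit of \cite{TT07} is the case $d=1$, and the non-commutative limit of \cite{DM07} corresponds to $N=0$, $F=0$. The lowest gauge field equations are of the kind studied in \cite{Bo19,Bo20}, and we do not claim them as new. What is new, to our knowledge, is the identification for $d\ge2$ and all $N$, in both directions, of the coupled hierarchy with a limit of multi-component KP $\tau$-functions. All statements concern formal power series.

Section 2 defines the coupled hierarchy, and Section 3 puts it in Hirota form. Section 4 introduces the clustered ansatz and determines the possible sizes of clusters. Section 5 derives the limit, and Section 6 proves the converse.

\section{Non-abelian universal Whitham hierarchy of genus zero}

\subsection{$F$-function and $S$-functions}

We first recall the scalar theory of \cite{TT07} in condensed notation. Greek indices run over $0,\ldots,N$. The times are $T_{0n}$ ($n\ge1$) and $T_{\alpha n}$ ($\alpha\ge1$, $n\ge0$). We put $T_{00}=-\sum_{\alpha\ge1}T_{\alpha0}$, $X=T_{01}$, $\rd_{\alpha n}=\rd/\rd T_{\alpha n}$, $\rd=\rd_{01}$, $\rd_{00}=0$ and
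\[
\Delta_\alpha(z)=\rd_{\alpha0}+\sum_{n\ge1}\frac{z^{-n}}{n}\rd_{\alpha n}.
\]
Let $F\in\CC[[T]]$. Its terms of degree less than two do not enter the equations, and we always assume that they vanish. Define
\begin{equation}
S_\beta(z)=\sum_{n\ge1}T_{\beta n}z^n+T_{\beta0}\log z
+\pi i\sum_{\gamma=1}^{\beta}T_{\gamma0}-\Delta_\beta(z)F
\end{equation}
and $p_\beta(z)=\rd S_\beta(z)$. Thus $p_0=z+O(z^{-1})$, and $p_\beta=q_\beta+r_\beta z^{-1}+\cdots$ for $\beta\ge1$. The dispersionless Hirota equations are
\begin{equation}
p_\beta(z)-p_\alpha(w)=E_{\beta\alpha}(z,w)\,e^{\Delta_\beta(z)\Delta_\alpha(w)F},
\label{H}
\end{equation}
where $E_{\beta\alpha}(z,w)=-E_{\alpha\beta}(w,z)$ and
\[
E_{00}=z-w,\qquad E_{0\alpha}=z,\qquad
E_{\alpha\alpha}=w^{-1}-z^{-1},\qquad E_{\beta\alpha}=1
\]
for $\alpha\ge1$ and $1\le\beta<\alpha$. They have solutions for every $N$. For example, take $p_0=z$ and $p_\alpha=q_\alpha+z^{-1}$ with distinct constants $q_\alpha$, and let $F$ be a quadratic form whose coefficients are defined by (\ref{H}).

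By (\ref{H}), $r_\alpha$ and $q_\alpha-q_\beta$ ($\alpha\ne\beta$) are invertible. Let $z_\alpha(p)$ be the series inverse to $p_\alpha(z)$. Let $(\ )_0$ denote the polynomial part at $p=\infty$, and $(\ )_\alpha$ the principal part at $p=q_\alpha$. The Hamiltonians are
\[
\Omega_{\alpha n}=\bigl(z_\alpha(p)^n\bigr)_\alpha\quad(n\ge1),\qquad
\Omega_{\alpha0}=-\log(p-q_\alpha)\quad(\alpha\ge1),\qquad\Omega_{00}=0.
\]
According to \cite[Theorem 1]{TT07}, (\ref{H}) is equivalent to the Hamilton--Jacobi equations of the universal Whitham hierarchy,
\begin{equation}
\rd_{\alpha n}S_\beta=\Omega_{\alpha n}(p_\beta)\quad(n\ge1),\qquad
e^{-\rd_{\alpha0}S_\beta}=p_\beta-q_\alpha\quad(\alpha\ge1).
\label{HJ}
\end{equation}
The operators $\nabla_{\alpha n}=\rd_{\alpha n}-\{\Omega_{\alpha n},\,\cdot\,\}$, where $\{f,g\}=f_pg_X-f_Xg_p$, then commute and annihilate every $z_\beta(p)$. Differentiating the generating functions of \cite[Lemma 1]{TT07} in $p$ gives
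\begin{equation}
\Omega'_{\alpha0}(p)+\sum_{n\ge1}\frac{w^{-n}}{n}\Omega'_{\alpha n}(p)
=-\frac{1}{p-p_\alpha(w)}.
\label{Faber}
\end{equation}

\subsection{Transport equations}

Let $F$ solve (\ref{H}). Consider $d\times d$ matrix series in $z^{-1}$ with coefficients in $\CC[[T]]$, of the form
\begin{equation}
\psi_0(z)=I+O(z^{-1}),\qquad
\psi_\beta(z)=g_\beta+O(z^{-1})\quad(\beta\ge1),
\label{psi}
\end{equation}
with $g_\beta$ invertible. Put
\[
J_\beta(z)=\rd\psi_\beta(z)\,\psi_\beta(z)^{-1},\qquad
A_{\alpha n}(p)=-\bigl(\Omega'_{\alpha n}(p)\,J_\alpha(z_\alpha(p))\bigr)_\alpha .
\]
We call $\psi=(\psi_0,\ldots,\psi_N)$ a \emph{gauge field} over $F$ if it satisfies the transport equations
\begin{equation}
\rd_{\alpha n}\psi_\beta
=\Omega'_{\alpha n}(p_\beta)\,\rd\psi_\beta+A_{\alpha n}(p_\beta)\,\psi_\beta
\label{TR}
\end{equation}
for all $\alpha,\beta,n$. Equations (\ref{HJ}) and (\ref{TR}) form the \emph{non-abelian universal Whitham hierarchy} of rank $d$.

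After the substitution $z=z_\beta(p)$, (\ref{TR}) reads $\nabla_{\alpha n}\psi_\beta=A_{\alpha n}\psi_\beta$. Hence the zero-curvature equations
\begin{equation}
\nabla_{\gamma m}A_{\alpha n}-\nabla_{\alpha n}A_{\gamma m}+[A_{\alpha n},A_{\gamma m}]=0
\label{ZC}
\end{equation}
hold. The consistency of (\ref{TR}) for arbitrary initial data will follow from Theorem \ref{thm:onto}.

\subsection{Lowest equations}

Write $\psi_0=I+\theta z^{-1}+\cdots$, $Y=T_{02}$, $Z=T_{03}$ and $U=\rd^2F$. Then $\Omega_{02}=p^2+2U$, $\Omega'_{03}=3p^2+3U$ and $A_{02}=-2\theta_X$. The $z^{-1}$ term of the $Y$-equation gives $A_{03}=-3p\,\theta_X-\frac32\theta_Y$. Thus (\ref{ZC}) yields
\begin{equation}
4\theta_{XZ}=3\theta_{YY}+12(U\theta_X)_X+6[\theta_X,\theta_Y],
\label{ex1}
\end{equation}
where $U$ solves the dispersionless KP equation. For $U=0$ this is the equation of \cite{DM07}, up to the sign of $\theta$.

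For $\alpha\ge1$, the residues of $A_{\alpha0}$ and $A_{\alpha1}$ at $q_\alpha$ are $\rd g_\alpha\,g_\alpha^{-1}$ and $-r_\alpha\rd_{\alpha0}g_\alpha\,g_\alpha^{-1}$. The residue of (\ref{ZC}) is therefore
\begin{equation}
\rd_{\alpha1}\bigl(\rd g_\alpha\,g_\alpha^{-1}\bigr)
+\rd_{\alpha0}\bigl(r_\alpha\,\rd_{\alpha0}g_\alpha\,g_\alpha^{-1}\bigr)=0 .
\label{ex2}
\end{equation}
This is Ward's chiral model on the background of a solution of the Boyer--Finley equation $\rd\rd_{\alpha1}\log r_\alpha+\rd_{\alpha0}^2r_\alpha=0$; compare \cite{Bo19,Bo20}.

\section{Matrix dispersionless Hirota equations as generating functional form of transport equations}

Expressions in $z$ and $w$ are expanded first in $w^{-1}$ and then in $z^{-1}$. With this convention $p_\beta(z)-p_\alpha(w)$ is invertible.

\begin{theorem}\label{thm:hirota}
Let $F$ solve (\ref{H}). For series of the form (\ref{psi}), the transport equations are equivalent to the matrix dispersionless Hirota equations
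\begin{equation}
\Delta_\alpha(w)\psi_\beta(z)\cdot\psi_\beta(z)^{-1}
=-\frac{J_\beta(z)-J_\alpha(w)}{p_\beta(z)-p_\alpha(w)}.
\label{MH}
\end{equation}
\end{theorem}

\begin{proof}
Define $\tilde A_{\alpha n}$ by the expansion
\[
\frac{J_\alpha(w)}{p-p_\alpha(w)}
=\tilde A_{\alpha0}(p)+\sum_{n\ge1}\frac{w^{-n}}{n}\tilde A_{\alpha n}(p).
\]
For $\alpha=0$ these coefficients are polynomials in $p$. For $\alpha\ge1$ they are polynomials in $(p-q_\alpha)^{-1}$ without constant term. By (\ref{Faber}), the right side of (\ref{MH}) is the generating function of
\begin{equation}
\Omega'_{\alpha n}(p_\beta(z))J_\beta(z)+\tilde A_{\alpha n}(p_\beta(z)).
\label{coef}
\end{equation}
So (\ref{MH}) is equivalent to (\ref{TR}) with $\tilde A$ in place of $A$.

Now take $\beta=\alpha$. The difference $J_\alpha(z)-J_\alpha(w)$ is divisible by $z^{-1}-w^{-1}$. By (\ref{H}), the right side of (\ref{MH}) is then a power series in $z^{-1}$ and $w^{-1}$, and it is $O(z^{-1})$ if $\alpha=0$. Hence (\ref{coef}), as a series in $p=p_\alpha(z)$, is annihilated by $(\ )_\alpha$. This says that $\tilde A_{\alpha n}=A_{\alpha n}$.
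\end{proof}

\section{Tau function of clustered multi-component KP hierarchy}

\subsection{Bilinear equation and Grassmannian}

Consider $M$ ordered components $a$, with charges $s_a\in\ZZ$ and times $t_a=(t_{a1},t_{a2},\ldots)$. Let $e_a$ be the unit vectors, and put
\[
|s|=\sum_as_a,\qquad\epsilon_a(s)=(-1)^{\sum_{b>a}s_b},\qquad
\xi(t_a,z)=\sum_{n\ge1}t_{an}z^n.
\]
Let $[z]_a$ be the vector $[z]=(z,z^2/2,\ldots)$ placed in component $a$. A \emph{$\tau$-function} over a commutative $\CC$-algebra $R$ is a family $\tau(s,t)\in R[[t]]$, $|s|=0$, such that $\tau(0,0)=1$ and
\begin{multline}
\sum_c\epsilon_c(s)\epsilon_c(s')\oint\frac{dz}{2\pi i}\,
z^{s_c-s'_c-2}e^{\xi(t_c-t'_c,z)}\\
\times\tau(s-e_c,t-[z^{-1}]_c)\,\tau(s'+e_c,t'+[z^{-1}]_c)=0
\label{bil}
\end{multline}
whenever $|s|=1=-|s'|$. This is the bilinear equation used in \cite{TT07}, with the charges relabeled. If $\tau(s,0)$ is invertible, the wave matrix is
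\begin{equation}
\hat\Psi_{ac}(s,t,z)=\epsilon_a(s)\epsilon_c(s+e_a)
\frac{\tau(s+e_a-e_c,t-[z^{-1}]_c)}{\tau(s,t)}\,
z^{s_c+\delta_{ac}-1}e^{\xi(t_c,z)}.
\label{wave}
\end{equation}
It has the form $(I+O(z^{-1}))\Gamma$, where $\Gamma=\mathrm{diag}(z^{s_c}e^{\xi(t_c,z)})$.

Let $H=R((z^{-1}))^M$ be the module of row vectors, $H_-=z^{-1}R[[z^{-1}]]^M$ and $z^s=\mathrm{diag}(z^{s_c})$. A submodule $W$ with $H=W\oplus H_-$ has a unique basis of elements congruent to $z^me_a$ ($m\ge0$) modulo $H_-$. Their coefficients are the \emph{affine coordinates} of $W$. We use the following standard facts \cite{Sato,DJKM,KL}. They express that (\ref{bil}) is the system of Pl\"ucker relations, and hold over any $R$.
\begin{itemize}
\item[(S1)] The $\tau$-functions correspond bijectively to such submodules $W$. The Taylor coefficients of $\tau$ and the affine coordinates of $W$ are universal polynomials in each other.
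\item[(S2)] $\tau(s,0)$ is invertible if and only if $H=W\oplus H_-z^s$. In that case the Taylor coefficients in $t$ of the rows of $\hat\Psi(s,t,z)$ span $W$.
\end{itemize}
When $R$ is a ring of power series, we apply these facts modulo monomials of large weight and complete $H$ and $W$. For instance, $H=\CC((z^{-1}))^M[[\hbar]]$ if $R=\CC[[\hbar]]$.

\begin{lemma}\label{lem:unique}
Let $\tau(s,0)$ be invertible. If the Taylor coefficients of a row vector $f(t)$ lie in $W$, and those of $f\Gamma^{-1}$ lie in $H_-$, then $f=0$. The same holds on any linear subspace of the times.
\end{lemma}

\begin{proof}
A nonzero Taylor coefficient of lowest degree would lie in $W\cap H_-z^s=0$.
\end{proof}

\subsection{Quasi-classical ansatz}

Divide the components into clusters of sizes $d_0,\ldots,d_N$, and write $a=(\alpha,i)$ with $1\le i\le d_\alpha$. We order the components first by $i$ and then by $\alpha$. This fixes the signs in (\ref{bil}), and is part of the ansatz.

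Let $\bar s_\alpha$ and $\bar t_{\alpha n}$ be the averages over the cluster $\alpha$, and $s^\perp,t^\perp$ the deviations from the averages. The locus $s^\perp=0$, $t^\perp=0$ is called the \emph{diagonal}. The slow variables are
\[
T_{\alpha0}=\hbar\bar s_\alpha\quad(\alpha\ge1),\qquad
T_{\alpha n}=\hbar\bar t_{\alpha n}\quad(n\ge1).
\]
We write $x=\bar t_{01}$. The \emph{axis} is the part of the diagonal where all charges and all times other than $x$ vanish.

A $\tau$-function over $\CC[[\hbar]]$ is called \emph{quasi-classical} if
\begin{equation}
\tau(s,t)=\exp\bigl(\hbar^{-2}\calF(T)+\hbar^{-1}G(T)\bigr)\,
\rho(T;s^\perp,t^\perp;\hbar).
\label{ansatz}
\end{equation}
Here $\calF,G\in\CC[[T]]$, and $\rho$ is a power series in $T,t^\perp,\hbar$ for each $s^\perp$. We assume that $G(0)=0$ and that $\calF$ has no terms of degree less than two. This loses nothing, because multiplication by the exponential of an affine function preserves (\ref{bil}). Note that $\tau(s,0)$ is invertible for every diagonal $s$. If all $d_\alpha=1$, then (\ref{ansatz}) is the ansatz of \cite{TT07}.

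A function on the diagonal is called \emph{slow} if it is given by a power series in $T$ and $\hbar$. Equivalently, its coefficient of $\hbar^k$ at fixed $(\bar s,\bar t)$ is a polynomial in $(\bar s,\bar t)$ of degree at most $k$. Infinite sums of monomials of bounded degree count as polynomials. A slow function determines its series in $\CC[[T,\hbar]]$ uniquely. Slow functions form a ring, which is closed under shifts, derivatives and inversion of elements with nonzero constant term.

\subsection{Sizes of clusters}

The next proof uses the stabilizer of a point of the Grassmannian, a familiar tool in the theory of commuting operators \cite{Mu90}.

\begin{theorem}\label{thm:size}
If a quasi-classical $\tau$-function exists, then $d_0=\cdots=d_N$.
\end{theorem}

\begin{proof}
Put $\hbar=0$ at fixed $(s,t)$. We obtain a $\tau$-function over $\CC$ of the form $e^{Q(\bar s,\bar t)}\rho(0;s^\perp,t^\perp;0)$ with $\deg Q\le2$. Let $W$ and $\hat\Psi$ refer to it. The algebra $\calK=\CC((z^{-1}))^{N+1}$ acts on $H$ by one scalar series on each cluster. Put
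\[
\calK_-=z^{-1}\CC[[z^{-1}]]^{N+1},\qquad
\calA=\{f\in\calK: Wf\subset W\}.
\]
If $f\in\calA\cap\calK_-$, the rows of $\hat\Psi(0,0,z)f$ lie in $W\cap H_-$. So $\calA\cap\calK_-=0$.

The derivative $\sum_i\rd/\rd t_{(\alpha,i)n}$ does not act on $\rho$, and it turns $Q$ into an affine function. By (\ref{wave}) it sends $\hat\Psi(0,t,z)$ to $B\hat\Psi+\hat\Psi f$. Here $B$ is a constant matrix, and $f\in\calK$ is $z^n+O(1)$ on the cluster $\alpha$ and $O(1)$ on the others. By (S2), $f\in\calA$. Hence $\calA\to\calK/\calK_-$ is injective with finite-dimensional cokernel.

Now let $v$ be a diagonal charge vector with even entries. Translation by $v$ changes $Q$ by an affine function, and changes neither $\rho$ nor the signs in (\ref{wave}). Therefore $\hat\Psi(v,t,z)=B'\hat\Psi(0,t,z)y$. Here $B'$ is constant and invertible, and $y\in\calK$ has exact order $z^{\bar v_\gamma}$ on the cluster $\gamma$. By (S2), $Wy=W$, so $\calA y=\calA$. The maps $\calA\to\calK/\calK_-$ and $\calA\to\calK/\calK_-y$ thus have the same index. Their indices also differ by $\sum_\gamma\bar v_\gamma$, so this sum vanishes.

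For $\alpha\ne\beta$, the choice $\bar v_\alpha=2d_\beta$, $\bar v_\beta=-2d_\alpha$, with the other entries zero, satisfies $|v|=0$. It gives $d_\alpha=d_\beta$.
\end{proof}

From now on all clusters have size $d$. We write $\calF=dF$ and call $F$ the \emph{leading term} of $\tau$. Since $\sum_\beta\bar s_\beta=0$, our ordering gives
\begin{equation}
\epsilon_{(\alpha,i)}(s)=(-1)^{\bar s_{\alpha+1}+\cdots+\bar s_N}
\quad\text{for diagonal $s$}.
\label{sign}
\end{equation}
This sign does not depend on $i$.

\section{Dispersionless Hirota equations as limit of matrix differential Fay identity}

\subsection{Matrix differential Fay identity}

Restrict $\hat\Psi$ to the diagonal and keep the rows of the cluster $0$. Grouping the columns by clusters, we obtain $\Psi=(\Psi_0,\ldots,\Psi_N)$ with $d\times d$ blocks, and
\begin{equation}
\Psi\Gamma^{-1}=\bigl(I+O(z^{-1}),\ b_1z^{-1}+O(z^{-2}),\ \ldots,\ b_Nz^{-1}+O(z^{-2})\bigr).
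\label{norm}
\end{equation}
For any function on the diagonal, $e^{-\hbar\Delta_\alpha(w)}$ will denote the shift $\bar t_\alpha\to\bar t_\alpha-[w^{-1}]$. If $\alpha\ge1$, it is combined with $\bar s_\alpha\to\bar s_\alpha-1$, $\bar s_0\to\bar s_0+1$. On slow functions this agrees with the exponential series. Put $c_0(w)=-w$, and $c_\alpha(w)=1$ for $\alpha\ge1$.

The following lemma is the block form of \cite[Theorem 3]{TT07}. Related identities occur in \cite{BK98,DM06,Teo11}.

\begin{lemma}\label{lem:fay}
Suppose that $\tau(s,0)$ is invertible for all diagonal $s$. Then the matrices $b_\alpha$ are invertible, and
\begin{equation}
c_\alpha(w)\,e^{-\hbar\Delta_\alpha(w)}\Psi_\beta(z)
=\bigl(\rd_x-\rd_x\Psi_\alpha(w)\cdot\Psi_\alpha(w)^{-1}\bigr)\Psi_\beta(z).
\label{Fay}
\end{equation}
\end{lemma}

\begin{proof}
It suffices to check invertibility at $\hbar=0$, $\bar t=0$. Suppose that $\zeta b_\alpha=0$ there for a row vector $\zeta\in\CC^d$. By (\ref{norm}), $\zeta\Psi$ lies in $W\cap H_-z^{s'}$, where $s'$ is obtained from $s$ by raising $\bar s_0$ and lowering $\bar s_\alpha$ by one. This intersection is zero by (S2), so $\zeta=0$.

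Let $\Phi=c_\alpha(w)e^{-\hbar\Delta_\alpha(w)}\Psi$. The coefficients of its rows, in $\bar t$ and $w^{-1}$, lie in $W$. For $\alpha=0$ the shift multiplies the block $0$ of $\Gamma$ by $1-z/w$. For $\alpha\ge1$ it multiplies the block $0$ by $z$ and the block $\alpha$ by $z^{-1}-w^{-1}$. In either case, both $\Phi\Gamma^{-1}$ and $(\rd_x\Psi)\Gamma^{-1}$ have the form
\[
\bigl(zI+O(1),\,O(z^{-1}),\ldots,O(z^{-1})\bigr).
\]
So there is a matrix $V(w)$, independent of $z$, such that $(\Phi-\rd_x\Psi+V\Psi)\Gamma^{-1}$ is $O(z^{-1})$. Lemma \ref{lem:unique} gives $\Phi=\rd_x\Psi-V\Psi$.

After division by $\Gamma$, every term of this identity is a series in $z^{-1},w^{-1}$ with bounded positive powers. We may therefore put $z=w$. The block $\alpha$ of $\Phi\Gamma^{-1}$ vanishes there, so $V=\rd_x\Psi_\alpha(w)\cdot\Psi_\alpha(w)^{-1}$.
\end{proof}

\subsection{Dispersionless limit}

Given $F$, define the amplitudes $\chi_\beta$ by $\Psi_\beta=\chi_\beta e^{S_\beta/\hbar}$. On the diagonal
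\[
e^{S_\beta(z)/\hbar}=(-1)^{\bar s_1+\cdots+\bar s_\beta}\,
z^{\bar s_\beta}e^{\xi(\bar t_\beta,z)}\,e^{-\Delta_\beta(z)F/\hbar},
\]
and the last factor belongs to $\CC[[\bar t,\hbar,z^{-1}]]$. Thus $\chi_0=I+O(z^{-1})$, and $\chi_\beta=O(z^{-1})$ has an invertible leading coefficient for $\beta\ge1$.

Let $\tau$ be quasi-classical with leading term $F$, and let $a=(0,i)$, $c=(\beta,j)$. The shift in the numerator of (\ref{wave}) acts on functions of $T$ as $e^{-\hbar\Delta_\beta(z)/d}$. By (\ref{ansatz}) and (\ref{sign}), $\chi_\beta$ is therefore slow. Its value at $\hbar=0$, with $T$ fixed, has the entries
\begin{equation}
\epsilon_c(e_a)\,z^{\delta_{ac}-1}
\exp\Bigl(\frac{\Delta_\beta(z)^2F}{2d}-\frac{\Delta_\beta(z)G}{d}\Bigr)
\frac{\rho\bigl(T;(e_a-e_c)^\perp,-[z^{-1}]_c^\perp;0\bigr)}{\rho(T;0,0;0)}.
\label{chi0}
\end{equation}
We remove the usual half-density of the WKB method by setting
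\begin{equation}
\chi_\beta\big|_{\hbar=0}=h_\beta\psi_\beta,\qquad
h_\beta(z)=z^{\delta_{\beta0}-1}e^{\Delta_\beta(z)^2F/2}.
\label{limit}
\end{equation}
Then $\psi$ has the form (\ref{psi}). We call $(F,\psi)$ the \emph{dispersionless limit} of $\tau$.

\begin{theorem}\label{thm:limit}
The dispersionless limit of a quasi-classical $\tau$-function satisfies (\ref{H}) and (\ref{MH}). It is therefore a solution of the non-abelian universal Whitham hierarchy of rank $d$.
\end{theorem}

\begin{proof}
Abbreviate $\Delta=\Delta_\beta(z)$ and $\Delta'=\Delta_\alpha(w)$. Apply the shift to the factors of $e^{S_\beta/\hbar}$. The sign, the power of $z$ and $e^\xi$ produce $E_{\beta\alpha}/c_\alpha$, and we obtain
\[
c_\alpha(w)\,e^{-\hbar\Delta'}e^{S_\beta(z)/\hbar}
=E_{\beta\alpha}(z,w)\,e^{\Delta\Delta'F-\hbar\omega}\,e^{S_\beta(z)/\hbar}.
\]
Here
\[
\omega=\hbar^{-2}\bigl(e^{-\hbar\Delta'}-1+\hbar\Delta'\bigr)\Delta F
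=\tfrac12\Delta'^2\Delta F+O(\hbar)
\]
is slow. With $\calJ_\beta=\rd_x\chi_\beta\cdot\chi_\beta^{-1}$, identity (\ref{Fay}) becomes
\[
E_{\beta\alpha}\,e^{\Delta\Delta'F-\hbar\omega}\,e^{-\hbar\Delta'}\chi_\beta(z)
=\bigl(p_\beta(z)-p_\alpha(w)+\calJ_\beta(z)-\calJ_\alpha(w)\bigr)\chi_\beta(z).
\]
All terms are slow, so we may expand in $\hbar$ at fixed $T$. Since $\rd_x=\hbar\rd$, the order $\hbar^0$ gives (\ref{H}). Dividing by (\ref{H}), we get the exact equation
\begin{equation}
e^{-\hbar\Delta'}\chi_\beta(z)
=e^{\hbar\omega}\Bigl(I+\frac{\calJ_\beta(z)-\calJ_\alpha(w)}{p_\beta(z)-p_\alpha(w)}\Bigr)\chi_\beta(z).
\label{star}
\end{equation}
In the order $\hbar^1$ the first correction to $\chi_\beta$ cancels. Substituting (\ref{limit}) in the remaining terms gives
\begin{multline*}
-\Delta'\psi_\beta(z)\cdot\psi_\beta(z)^{-1}
-\frac{J_\beta(z)-J_\alpha(w)}{p_\beta(z)-p_\alpha(w)}\\
=\frac12\Bigl((\Delta+\Delta')\Delta\Delta'F
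+\frac{\rd(\Delta^2-\Delta'^2)F}{p_\beta(z)-p_\alpha(w)}\Bigr)I.
\end{multline*}
Up to a term independent of $T$, $p_\beta(z)-p_\alpha(w)$ equals $-\rd(\Delta-\Delta')F$. Applying $\Delta+\Delta'$ to (\ref{H}) thus shows that the right side vanishes. This proves (\ref{MH}).
\end{proof}

For $d=1$, (\ref{chi0}) gives $\psi_\beta=e^{-\Delta_\beta(z)G}$. The gauge field then only records the first correction to $F$, and (\ref{MH}) is the linearization of (\ref{H}). For $d\ge2$ it also records the dependence of $\tau$ on the unscaled variables, and its equations are nonlinear.

\section{Reconstruction of tau function from its dispersionless limit}

\subsection{Cauchy data}

By \emph{Cauchy data} we mean $d\times d$ matrix series in $z^{-1}$ with coefficients in $\CC[[X,\hbar]]$, of the form
\[
\eta_0=I+O(z^{-1}),\qquad\eta_\beta=O(z^{-1})\quad(\beta\ge1),
\]
where the coefficient of $z^{-1}$ in $\eta_\beta$ is invertible for $\beta\ge1$. No differential equation is imposed on them.

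\begin{theorem}\label{thm:lift}
Let $F$ solve (\ref{H}). For any Cauchy data $\eta$ there is exactly one quasi-classical $\tau$-function with leading term $F$ whose amplitudes $\chi_\beta$ restrict to $\eta_\beta$ on the axis.
\end{theorem}

We first construct a point $W$ from $F$ and $\eta$. We then show that its amplitudes are slow, and finally that its $\tau$-function has the form (\ref{ansatz}). In the next two subsections, expansions in $\hbar$ are taken at fixed $(\bar s,\bar t)$. The coefficient of $\hbar^k$ in $f$ is written $f^{[k]}$, and a superscript $\circ$ denotes the value at $T=0$, $\hbar=0$.

\subsection{Point of Grassmannian}

\begin{lemma}\label{lem:point}
There is a $\tau$-function over $\CC[[\hbar]]$ with the following properties.
\begin{itemize}
\item[1)] $\tau(s,0)$ is invertible for all diagonal $s$.
\item[2)] $\chi_\beta=\eta_\beta$ on the axis.
\item[3)] $\chi_\beta^{[0]}=\eta_\beta^\circ$, and $\chi_\beta^{[k]}$ is a polynomial in $(\bar s,\bar t)$ of degree at most $2k$.
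\end{itemize}
\end{lemma}

\begin{proof}
Since $S_\beta$ vanishes at $T=0$, on the axis we can write
\[
\eta_\beta\,e^{S_\beta/\hbar}=e^{xp_\beta^\circ(z)}\sum_{j\ge0}a_{\beta j}(z)\,x^j,
\]
where $a_{\beta0}^{[0]}=\eta_\beta^\circ$ and $a_{\beta j}^{[k]}=0$ for $j>2k$. Let
\[
\calO=\CC[p,(p-q_1^\circ)^{-1},\ldots,(p-q_N^\circ)^{-1}].
\]
Define a $\CC[[\hbar]]$-linear map $\Lambda:\calO^d[[\hbar]]\to H$ by
\[
\Lambda(f)_\beta=\sum_{j\ge0}(\rd_p^jf)\bigl(p_\beta^\circ(z)\bigr)\,a_{\beta j}(z),
\]
and let $W$ be its image. We apply $\Lambda$ to matrices row by row.

Modulo $\hbar$ we have $\Lambda^{[0]}(f)_\beta=f(p_\beta^\circ)\eta_\beta^\circ$. For diagonal $s$, consider the composite of $\Lambda^{[0]}$ with the projection modulo $H_-z^s$. Its kernel and cokernel are $H^0$ and $H^1$ of the sum of $d$ copies of the line bundle on $\mathbf{P}^1$ with divisor
\[
(\bar s_0-1)\cdot\infty+\sum_{\beta\ge1}\bar s_\beta\cdot q_\beta^\circ .
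\]
This divisor has degree $-1$, so both groups vanish. Solving order by order in $\hbar$, we obtain $H=W\oplus H_-z^s$. By (S1) and (S2), $W$ defines a $\tau$-function with property 1).

On the axis, $\Lambda(e^{xp}I)=(\eta_\beta e^{S_\beta/\hbar})_\beta$. Its Taylor coefficients lie in $W$, and it is normalized as in (\ref{norm}). By Lemma \ref{lem:unique} it equals $\Psi$, which proves 2).

For 3), put
\[
\mathcal{E}(p)=\prod_{\alpha\ge1}(p-q_\alpha^\circ)^{-\bar s_\alpha}
\exp\Bigl(\sum_{\alpha}\sum_{n\ge1}\bar t_{\alpha n}\Omega_{\alpha n}^\circ(p)\Bigr).
\]
By (\ref{HJ}) at $T=0$, $\mathcal{E}(p_\beta^\circ)$ is the exponential of the linear part of $S_\beta/\hbar$. Hence $e^{S_\beta/\hbar}=\mathcal{E}(p_\beta^\circ)\kappa_\beta$, where $\kappa_\beta$ is a power series in $z^{-1}$ with $\kappa_\beta^{[0]}=1$, $\deg\kappa_\beta^{[k]}\le2k$ and $\kappa_0=1+O(z^{-1})$.

We have $\Lambda(\mathcal{E}f)_\beta=\mathcal{E}(p_\beta^\circ)\tilde\Lambda(f)_\beta$, where $\tilde\Lambda$ is obtained from $\Lambda$ by replacing $\rd_p$ with $\rd_p+\rd_p\log\mathcal{E}$. Since $\rd_p\log\mathcal{E}$ is linear in $(\bar s,\bar t)$, we get $\tilde\Lambda^{[0]}=\Lambda^{[0]}$ and $\deg\tilde\Lambda^{[k]}\le2k$. The map $\Lambda^{[0]}$ is bijective modulo $H_-$. So the condition
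\[
\tilde\Lambda(f)\equiv(I,0,\ldots,0)\pmod{H_-}
\]
can be solved recursively for a matrix $f$, with $f^{[0]}=I$ and $\deg f^{[k]}\le2k$. The Taylor coefficients of $\Lambda(\mathcal{E}f)$ lie in $W$, and it is normalized as in (\ref{norm}). By Lemma \ref{lem:unique} it equals $\Psi$. Thus $\chi_\beta=\kappa_\beta^{-1}\tilde\Lambda(f)_\beta$, and 3) follows.
\end{proof}

\subsection{Improvement of degree bound}

The bound $2k$ must be lowered to $k$. The Fay identity does this, because it determines the terms of top degree from their values on the axis.

\begin{lemma}\label{lem:degree}
The amplitudes of Lemma \ref{lem:point} are slow. Moreover, any quasi-classical $\tau$-function with leading term $F$ and Cauchy data $\eta$ has these same amplitudes.
\end{lemma}

\begin{proof}
Equation (\ref{star}) was obtained from Lemma \ref{lem:fay} and (\ref{H}) alone, so it holds here. Let $k\ge1$, and assume that $\deg\chi^{[j]}\le j$ for $j<k$. For a family $y=(y_\beta(z))$ of matrix series, put
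\[
L_{\beta\alpha}(y)=
\frac{y_\beta(z)\eta_\beta^\circ(z)^{-1}-y_\alpha(w)\eta_\alpha^\circ(w)^{-1}}
{p_\beta^\circ(z)-p_\alpha^\circ(w)}\,\eta_\beta^\circ(z).
\]
This operator is linear and does not depend on $(\bar s,\bar t)$. The coefficient of $\hbar^k$ in (\ref{star}) reads
\begin{equation}
\bigl(e^{-\hbar\Delta_\alpha(w)}-1\bigr)\chi_\beta^{[k]}(z)
=L_{\beta\alpha}\bigl(\rd_x\chi^{[k]}\bigr)+P_{\beta\alpha},
\label{rec}
\end{equation}
where the shift on the left is independent of $\hbar$, and $P_{\beta\alpha}$ involves only $F$ and the $\chi^{[j]}$ with $j<k$. We have $\deg P_{\beta\alpha}\le k-1$. Indeed, $\omega$ and $p_\beta$ are slow, and each term of $P_{\beta\alpha}$ contains either a factor $\hbar\omega$ or a derivative $\rd_x$.

Suppose that $\chi^{[k]}$ has degree $m>k$, and let $y\ne0$ be its homogeneous part of degree $m$. The terms of degree $m-1$ in (\ref{rec}) give
\[
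-\Bigl(\frac{\rd}{\rd\bar s_\alpha}
+\sum_{n\ge1}\frac{w^{-n}}{n}\frac{\rd}{\rd\bar t_{\alpha n}}\Bigr)y_\beta(z)
=L_{\beta\alpha}(\rd_xy).
\]
Here $\bar s_1,\ldots,\bar s_N$ are the independent charges, and the first term is absent for $\alpha=0$. So every first derivative of $y$ is the image of $\rd_xy$ under a linear operator independent of $(\bar s,\bar t)$. By iteration, every derivative of order $m$ is a linear image of $\rd_x^my$. But $\rd_x^my=0$, because $\chi^{[k]}$ restricts on the axis to $\eta^{[k]}$, of degree at most $k$. Hence $y=0$, a contradiction. This proves that $\chi$ is slow.

Let $\tilde\chi$ be the amplitudes of a quasi-classical $\tau$-function with the same $F$ and $\eta$. Then $\tilde\chi^{[0]}=\eta^\circ$. At the first order $k$ where $\tilde\chi$ and $\chi$ differ, their difference is a polynomial which satisfies (\ref{rec}) with $P_{\beta\alpha}=0$ and vanishes on the axis. It has positive degree, and the same argument shows that its top part vanishes. Thus $\tilde\chi=\chi$.
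\end{proof}

\subsection{Asymptotic form of tau function}

Suppose that $\tau(s,0)$ is invertible for all diagonal $s$. For a diagonal point $(s,t)$ and arbitrary $(v,u)$ with $|v|=0$, define
\begin{equation}
\sigma(v,u)=\frac{\tau(s+v,t+u)}{\tau(s,t)}\,e^{-\rd_{v,u}F/\hbar},\qquad
\rd_{v,u}=d\sum_\alpha\Bigl(\bar v_\alpha\rd_{\alpha0}
+\sum_{n\ge1}\bar u_{\alpha n}\rd_{\alpha n}\Bigr).
\label{sigma}
\end{equation}
Translations and exponentials of linear functions preserve (\ref{bil}). So $\sigma$ is a $\tau$-function in $(v,u)$ over $\CC[[\bar t,\hbar]]$.

Let $e^{-S/\hbar}$ act on the cluster $\beta$ as $e^{-S_\beta(z)/\hbar}$. By (\ref{wave}) and (\ref{sign}), the wave matrix of $\sigma$ at $v=0$ is $\hat\Psi(s,t+u,z)e^{-S/\hbar}$, up to invertible factors in the rows which are independent of $z$. The point of $\sigma$ is therefore contained in
\[
\widetilde W=W[[\bar t]]\,e^{-S/\hbar}.
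\]
By (S2) both are complements of $H_-$, so they coincide.

\begin{lemma}\label{lem:criterion}
$\tau$ is quasi-classical with leading term $F$ if and only if the affine coordinates of $\widetilde W$ are slow.
\end{lemma}

\begin{proof}
By (S1), the condition means that the Taylor coefficients in $u$ of each $\sigma(v,u)$ are slow. If (\ref{ansatz}) holds, this follows from Taylor's formula.

Conversely, assume the condition, and put $y=\tau e^{-dF/\hbar^2}$ on the diagonal. Taking diagonal $(v,u)$ in (\ref{sigma}), we see that the functions $\rd\log y/\rd\bar t_{\alpha n}$ are slow, and that the ratios $e^{\hbar\rd_{\alpha0}}y/y$ are slow and invertible. At order $\hbar^0$, with $(\bar s,\bar t)$ fixed, they are constants. So $y=e^{\ell}(1+O(\hbar))$ with $\ell$ linear in $(\bar s,\bar t)$.

The first derivatives and differences of $\log(ye^{-\ell})$ are slow. Its coefficient of $\hbar^k$ is thus a polynomial of degree at most $k+1$. Collecting $\ell$ and the terms of degree exactly $k+1$, we obtain
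\[
\log y=\hbar^{-1}G(T)+(\text{a slow function}),\qquad G(0)=0.
\]

For each value of $s^\perp$, fix a charge vector $v$ with $|v|=0$ and $v^\perp=s^\perp$. A general point $(s,t)$ is the sum of $(v,t^\perp)$ and a diagonal point. The slow variables $T^*$ of the latter are obtained from $T$ by subtracting $\hbar\bar v_\alpha$ from $T_{\alpha0}$. By Taylor's formula,
\[
\frac{dF(T^*)}{\hbar^2}+\frac{\rd_{v,t^\perp}F(T^*)+G(T^*)}{\hbar}
-\frac{dF(T)}{\hbar^2}-\frac{G(T)}{\hbar}\ \in\ \CC[[T,\hbar]].
\]
Together with (\ref{sigma}), this gives (\ref{ansatz}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lift}]
Take the $\tau$-function of Lemma \ref{lem:point}. The rows of the matrices
\begin{equation}
(\rd_x^m\Psi)\,e^{-S/\hbar}\quad(m\ge0),\qquad
(e^{m\hbar\rd_{\alpha0}}\Psi)\,e^{-S/\hbar}\quad(m\ge1,\ \alpha\ge1)
\label{basis}
\end{equation}
lie in $\widetilde W$. Their coefficients are slow by Lemma \ref{lem:degree}.

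Reduce them modulo $H_-$ using (\ref{norm}). The first has only its block $0$ nonzero, and this block is a monic matrix polynomial in $z$ of degree $m$. The second has only its block $\alpha$ nonzero, and this block is a polynomial of degree $m-1$ with invertible leading coefficient. So these rows form a basis of $\widetilde W$. Each element of the normalized basis is obtained from them by finitely many triangular operations with slow coefficients. The affine coordinates of $\widetilde W$ are therefore slow, and $\tau$ is quasi-classical by Lemma \ref{lem:criterion}.

For uniqueness, Lemma \ref{lem:degree} shows that $F$ and $\eta$ determine $\Psi$ on the diagonal. At the origin the rows of (\ref{basis}) form a basis of $W$. Hence $W$ is determined, and so is $\tau$.
\end{proof}

\subsection{Identification of the limit}

\begin{theorem}\label{thm:onto}
Let $F$ solve (\ref{H}), and let $d\ge1$.
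\begin{itemize}
\item[1)] Any series of the form (\ref{psi}) with coefficients in $\CC[[X]]$ are the restriction to the axis of exactly one gauge field over $F$.
\item[2)] For every gauge field $\psi$ over $F$, the pair $(F,\psi)$ is the dispersionless limit of a quasi-classical $\tau$-function. The $\tau$-functions with this limit correspond bijectively to the Cauchy data such that $\eta_\beta|_{\hbar=0}$ is the restriction of $h_\beta\psi_\beta$ to the axis.
\item[3)] For each of them, the value of $\sigma$ at $\hbar=0$, with $T$ fixed, is the $\tau$-function of the point consisting of all vectors
\[
\bigl(f(p_\beta(z))\,h_\beta(z)\,\psi_\beta(z)\bigr)_{\beta=0,\ldots,N},
\]
where $f$ is a rational row vector with poles only at $\infty,q_1,\ldots,q_N$.
\end{itemize}
\end{theorem}

\begin{proof}
The transport equations express every first derivative of $\psi$ through $\psi$ and $\rd\psi$. By induction on the degree in the times other than $X$, a gauge field is determined by its restriction to the axis. Given series on the axis, choose $\eta$ with $\eta_\beta|_{\hbar=0}=h_\beta\psi_\beta$ there. Theorems \ref{thm:lift} and \ref{thm:limit} then produce a gauge field extending them. This proves 1) and 2).

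By (\ref{HJ}), at $\hbar=0$ with $T$ fixed, the matrices (\ref{basis}) have the blocks $p_\beta^mh_\beta\psi_\beta$ and $(p_\beta-q_\alpha)^{-m}h_\beta\psi_\beta$. Partial fractions give 3).
\end{proof}

Part 2) also proves the converse of Theorem \ref{thm:size}. Part 3) shows that $(F,\psi)$ determines, to leading order, the whole dependence of $\tau$ on the unscaled variables.

For $N=0$ the result can be transferred to the one-component KP hierarchy. The map $(f_1,\ldots,f_d)\mapsto\sum_i\lambda^{i-1}f_i(\lambda^d)$ identifies $H$ with $R((\lambda^{-1}))$. It preserves $H_-$ and the polynomials, and commutes with multiplication by scalar series in $z=\lambda^d$. So $W$ also has a one-component $\tau$-function, of times $y_1,y_2,\ldots$. Put $T_{0n}=\hbar y_{dn}$ and leave the other $y_j$ unscaled. Lemma \ref{lem:criterion} holds for this function with the same proof and the same $\widetilde W$, if $\rd_{v,u}$ is replaced by $d\sum_nu_{dn}\rd_{0n}$. Consequently, the KP $\tau$-functions of the form
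\[
\exp\bigl(\hbar^{-2}dF(T)+\hbar^{-1}G(T)\bigr)\,
\rho\bigl(T;(y_j)_{d\nmid j};\hbar\bigr)
\]
correspond bijectively to those of Theorem \ref{thm:lift} with $N=0$. Their limits are exactly the solutions of the dispersionless KP hierarchy with a gauge field of rank $d$.

\section{Conclusion}

We have determined the quasi-classical limits (\ref{ansatz}) of the multi-component KP hierarchy for every division of the components into clusters. There are none unless the clusters have a common size $d$. In that case the limits are exactly the formal solutions of the non-abelian universal Whitham hierarchy of rank $d$. Both the Whitham equations and the gauge field equations come from the single identity (\ref{Fay}). The same identity controls all higher orders, and leaves exactly the Cauchy data free.

The results are formal and concern genus zero. We have not shown that the series in $\hbar$ are asymptotic to exact solutions uniformly on a fixed domain of slow times. In higher genus one would expect the vector bundle itself to have moduli and to oscillate, so that the ansatz (\ref{ansatz}) would have to be enlarged. We leave both questions open.

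\end{document}
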